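\documentclass[oneside,12pt]{article}
\usepackage{amsfonts,amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{con}[thm]{Condition}
\newtheorem{nota}[thm]{Notation}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\pf}{\noindent{\bf Proof:} }
\newcommand{\qed}{\hfill$\square$\medskip}
\begin{document}
\title{On the Range of Validity of Adiabatic Pair Creation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Pickl and D\"urr proved that a compactly supported electric potential which slowly becomes overcritical creates a pair with probability one. We determine how fast the potential has to decay for this to be true. The bound state is lost for good if the potential is $O(|x|^{-2})$ and its electric part $A$ satisfies $\liminf|x|^2A>-1/8$. Both conditions are sharp: pair creation can fail for positive potentials which exceed $|x|^{-2}$ by an arbitrarily slowly growing factor, and the bound state can be recaptured when the lower limit equals $-1/8$. We also construct a smooth short range potential whose bound state disappears into the continuum for an interval of time and is nevertheless recovered with probability tending to one.
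\end{abstract}

\tableofcontents

\section{Introduction}

A strong electric potential can push a level of the Dirac operator all the way through the spectral gap. If this happens slowly, a particle of the Dirac sea rides along with the level and is released into the positive continuum. One expects that it has left by the time the level comes back. The level then returns empty, and an electron positron pair has been created. This mechanism is called spontaneous or adiabatic pair creation (APC). It goes back to Beck, Steinwedel and S\"u\ss mann \cite{beck} and to Gershtein and Zeldovich \cite{gersh}. Mathematically it is a statement about the limit $\e\to0$ of the one particle equation
\begin{equation}\label{dirac}
i\e\,\partial_s\psi_s=H_s\psi_s,\qquad H_s=D_0+V_s,\qquad D_0=-i\alpha\cdot\nabla+\beta ,
\end{equation}
where $s$ is the macroscopic time and $\hbar=m=c=1$.

The rigorous study of APC was begun by Nenciu \cite{nenciu1,nenciu2}. Pickl and D\"urr \cite{PD} proved it for $V_s=\mu(s)A$. In their theorem $A\ge0$ has compact support and a bounded gradient, the critical operator has a bound state but no resonance at the spectral edge, and $\mu$ passes the critical value with nonzero speed. Cornean, Jensen, Kn\"orr and Nenciu \cite{CJKN} obtained the analogous result for a two channel model. They also record the general belief that a level which turns into a resonance is lost in the adiabatic limit. Explicit models are analysed in \cite{fedotov,GJY}, and a level which only touches the edge is discussed in \cite{SP}.

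Compact support is more than a technical convenience here. The particle is released with almost no kinetic energy, so a very weak and distant potential might send it back. During the microscopic time $1/\e$ a slow wave spreads over the distance $\e^{-1/2}$. The potential beyond this distance has a bounded effect if it is $O(|x|^{-2})$.

We show that this is the exact borderline. APC holds for inverse square tails, however rough, if their attractive part stays below the Hardy constant. It fails as soon as either restriction is removed. In particular, the absence of bound states during a macroscopic time does not imply that the particle is lost, even for smooth short range potentials.

\section{The Result}

\begin{nota}\rm
We write $p=-i\nabla$, $\omega=\sqrt{1+p^2}$, $T=\omega-1$, $v=p/\omega$, $\Pi=(1+\beta)/2$ and $w=\la x\ra^{-1}=(1+x^2)^{-1/2}$. The projectors on the positive and negative spectral subspaces of $D_0$ are $P_0^\pm$, and $\psi^+=P_0^+\psi$. The propagator of (\ref{dirac}) is $U^\e(s,s')$. The potential is $V_s=A_s+\alpha\cdot\mathbf a_s$ with real, bounded, measurable $A_s$ and $\mathbf a_s$.

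The space $\cH$ is $L^2(\R^3,\mathbb C^4)$. If the potential is electric and radial, $\cH$ may instead be a single partial wave subspace. All spectral statements refer to $\cH$. A \emph{threshold solution} of $H=D_0+V$ is a function $u\neq0$ with $wu\in\cH$ and $(H-1)u=0$, that is, a bound state or a resonance at the upper edge. Constants $c,C>0$ may change from line to line.
\end{nota}

\begin{con}\label{cond}
\begin{itemize}
\item[(i)] The map $s\mapsto\la x\ra^2V_s\in L^\infty$ is continuously differentiable.
\item[(ii)] At time $s=0$ we have $\liminf_{|x|\to\infty}|x|^2A_0(x)>-\frac18$.
\item[(iii)] There are $\sigma,d>0$ such that, for $0<s\le\sigma$, the operator $H_s$ has no eigenvalue in $(1-d,1)$ and no threshold solution.
\end{itemize}
\end{con}

Part (iii) says that the level has left the gap at time $0$.

\begin{defn}
A unit vector $\Phi$ is a \emph{diving state} at time $s_0<0$ if $\Phi\in{\rm Ran}\,Q_{s_0}$, where $Q_s$, $s_0\le s<0$, is a $C^1$ family of finite rank projectors such that $Q_s$ is a spectral projector of $H_s$ for almost every $s$, and $\|(H_s-1)Q_s\|\to0$ as $s\uparrow0$. A diving state at time $s_0=0$ is a normalized bound state of $D_0+V_0$ with energy $1$.
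\end{defn}

\begin{thm}\label{decay}(Decay of the Bound States)\\
Assume Condition \ref{cond}. Let $\Phi$ be a diving state at time $s_0$ and let $\psi^\e_s=U^\e(s,s_0)\Phi$. Then for all $s>0$ and $K>0$
\begin{equation}\label{main}
\lim_{\e\to0}\|\one_{|x|\le K/\sqrt\e}\,\psi_s^\e\|=0\qquad\text{and}\qquad\lim_{\e\to0}\|P_0^+\psi_s^\e\|=1 .
\end{equation}
\end{thm}

In particular $\psi_s^\e$ tends weakly to zero, which is the assertion of the main theorem of \cite{PD}. Nothing is assumed about the edge at time $0$, the speed of the crossing, or the spectrum after time $\sigma$.

For $V_s=\mu(s)A$ with $A\ge0$ no spectral hypothesis is needed. Let $\mu_1(A)$ be the first critical coupling, that is, the smallest $\mu$ at which an eigenvalue of $D_0+\mu A$ reaches $1$ (see Section \ref{secedge}).

\begin{cor}\label{apc}(Adiabatic Pair Creation)\\
Let $V_s=\mu(s)A$ with $0\le A\le C\la x\ra^{-2}$, $\mu\in C^1(\R)$, and $\mu(s)>\mu(0)>0$ for small $s>0$. Then Condition \ref{cond} holds.

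Suppose in addition that $\mu(0)=\mu_1(A)$, that $0\le\mu(s)<\mu(0)$ for $s<0$, and that $\mu=0$ outside $[s_i,s_f]$. Then diving states exist at all $s_0<0$ close to $0$, and every diving state with $s_0<0$ satisfies
\[
\lim_{\e\to0}\|P_0^-\psi_s^\e\|=1\quad(s<s_i),\qquad \lim_{\e\to0}\|P_0^+\psi_s^\e\|=1\quad(s>s_f).
\]
\end{cor}

Our second theorem shows that the bounds on the size of the potential cannot be improved.

\begin{thm}\label{recap}(Recapture of the Bound States)\\
In each of the classes below there is a smooth radial electric potential $V_s=A_s$ with the following properties. Condition \ref{cond} (iii) holds in a partial wave $\cH$. There are a diving state $\Phi\in\cH$ at a time $s_0<0$, whose eigenvalue lies in the gap on $[s_0,0)$, and a time $s_1>0$ with $H_{s_1}=H_{s_0}$. Along a sequence $\e\to0$,
\begin{equation}\label{return}
|\la\Phi,U^\e(s_1,s_0)\Phi\ra|\to1 .
\end{equation}
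\begin{itemize}
\item[(a)] $A_s=\mu(s)A$ with $0\le A\le\Omega(|x|)|x|^{-2}$ for large $|x|$. Here $\Omega$ is any given function tending to infinity.
\item[(b)] $A_s=\mu(s)A$ with $0\le A\le C\la x\ra^{-2}\log^2(2+|x|)$ and $\mu'(0)>0$.
\item[(c)] Condition \ref{cond} (i) holds and $\liminf_{|x|\to\infty}|x|^2A_s(x)=-\frac18$ for all $s$.
\item[(d)] $|\partial_s^kA_s|\le C_k\la x\ra^{-2}\log^{C_k}(2+|x|)$ for all $k\ge0$, and (\ref{return}) holds for the full limit $\e\to0$.
\end{itemize}
In (a) and (b) all hypotheses of Corollary \ref{apc} except the upper bound on $A$ hold in $\cH$. Nevertheless $\|P_0^-\psi_s^\e\|\to1$ along the sequence, both for $s<s_i$ and for $s>s_f$.
\end{thm}

\begin{rem}\rm
Let $\Omega$ be positive and nondecreasing. Then Corollary \ref{apc} holds for all bounded $A\ge0$ with $A\le\Omega(|x|)|x|^{-2}$ at infinity \emph{if and only if} $\Omega$ is bounded. This sharpness concerns conditions on size. The tails in Theorem \ref{recap} are sparse or oscillating, and we make no claim about monotone long range tails. Unlike the estimates of \cite{PD}, our proof of Theorem \ref{decay} gives no rate of convergence.
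\end{rem}

\section{Skeleton of the Proofs and Content of Sections}

The proof of Theorem \ref{decay} needs no spectral analysis of the critical operator. It has two parts.
\begin{enumerate}
\item[(1)] Shortly after time $0$ the wave is at a distance much larger than $\e^{-1/2}$ (Section \ref{secshort}).
\begin{enumerate}
\item[(1.1)] Its energy stays close to $1$. This follows by time averaging.
\item[(1.2)] It has no mass at distances much smaller than $\e^{-1/2}$. This follows from a resolvent estimate at overcritical times, proved in Section \ref{secedge}.
\item[(1.3)] It has no momenta of order $\e^{1/2}$, and hence no mass at distances of order $\e^{-1/2}$. Here the Hardy constant gives a bound which is uniform up to the critical time.
\end{enumerate}
\item[(2)] A wave which has gone that far does not come back (Section \ref{seclong}). In every distant half space it is outgoing, while a wave which is later found near the origin is incoming. The tools for this are in Section \ref{secprop}.
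\end{enumerate}
Theorem \ref{recap} is proved in Section \ref{secrecap}. In (a)--(c) the tail forms a sequence of traps, and the $n$-th trap holds the particle when $\e=\e_n$. In (d) the bound state is spread over many traps, and the tunnelling between them is switched off gradually. For every small $\e$ the state then freezes before time $0$.

\section{The Spectral Edge}\label{secedge}

We use the theorem of Berthier and Georgescu \cite{BG} (see also \cite{BC}): \emph{if $V$ is bounded, Hermitian and $o(1/|x|)$, then $D_0+V$ has no eigenvalue larger than $1$.}

\begin{lem}\label{bind}(Binding)\\
Let $V$ be bounded and let $u\in H^1_{loc}$ solve $(D_0+V-1)u=0$. Suppose that $\||\nabla\chi_n|u\|\to0$ for real radial $\chi_n\in C_c^\infty$ with $\chi_n=1$ on $|x|\le n$. If $0\le A\le d/4$ and $Au\ne0$, then $D_0+V-A$ has spectrum in $(1-d,1)$.
\end{lem}

For a threshold solution one may take $\chi_n=\chi(x/n)$.\medskip

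\pf Put $h=D_0+V-A-1$ and $u_n=\chi_nu$. Then $hu_n=\rho_n-Au_n$, where $\rho_n=-i(\alpha\cdot\nabla\chi_n)u$ and ${\rm Re}\la u_n,\rho_n\ra=0$. Hence
\[
\|hu_n\|^2+d\la u_n,hu_n\ra\le2\|\rho_n\|^2-\tfrac d2\la u_n,Au_n\ra<0
\]
for large $n$. So $h(h+d)$ is not nonnegative.\qed

Let $A\ge0$ be bounded and vanish at infinity. For $|E|<1$ the Birman--Schwinger operator $K(E)=A^{1/2}(D_0-E)^{-1}A^{1/2}$ is compact. On $L^2(\{A>0\})$ it is strictly increasing in $E$. Its min-max values $\lambda_1(E)\le\lambda_2(E)\le\dots\le0$ are therefore continuous, nondecreasing, and strictly increasing where they are negative. For $\mu>0$, the number $E$ is an eigenvalue of $D_0+\mu A$ exactly when $\lambda_j(E)=-1/\mu$ for some $j$. The \emph{critical couplings} are $\mu_j(A)=1/|\lambda_j(1-)|\in(0,\infty]$; compare \cite{klaus}.

\begin{lem}\label{crit}(Critical Couplings)\\
Let $A$ be as above and $\mu_0>0$. There are $d,\delta>0$ such that:
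\begin{itemize}
\item[(a)] For $\mu_0\le\mu\le\mu_0+\delta$, the operator $D_0+\mu A$ has no spectrum in $(1-d,1)$. If $\mu\neq\mu_0$, it has no threshold solution either.
\item[(b)] If $\mu_0<\mu_1(A)$, both statements hold for all $0\le\mu\le\mu_0$.
\end{itemize}
\end{lem}

\pf Since $\lambda_j(E)\ge\lambda_j(0)\to0$ for $E\ge0$, only finitely many $j$ matter. If $\mu_j\le\mu_0$, then $\lambda_j(E)<-1/\mu_0$ for all $E<1$. If $\mu_j>\mu_0$, then $\lambda_j(E)>-1/(\mu_0+\delta)$ for small $\delta$ and $E$ close to $1$. This proves the statements on the spectrum.

The operator $D_0$ has no threshold solution, since a harmonic function $u$ with $wu\in L^2$ vanishes. A threshold solution of $D_0+\mu A$ thus has $Au\ne0$. By Lemma \ref{bind} it would produce spectrum in $(1-d,1)$ at every slightly smaller coupling.\qed

We need the following estimate for Schr\"odinger operators; see \cite{BPST,BM} for estimates of this type under repulsivity assumptions. A proof is given in the Appendix.

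\begin{lem}\label{schr}
Let $0\le\gamma<1/4$ and $M>0$. There is a constant $C$ such that
\[
\||x|^{-1}u\|\le C\||x|(-\Delta+U-\zeta)u\|
\]
for all $u\in H^2(\R^3)$, all $\zeta\notin[0,\infty)$ and all bounded real $U$ with $-\gamma\le|x|^2U\le M$.
\end{lem}

\begin{lem}\label{resolv}(Resolvent at a Regular Edge)\\
Let $V=A+\alpha\cdot\mathbf a$ satisfy $|V|\le Cw^2$ and $\liminf|x|^2A>-1/8$. Suppose that $H=D_0+V$ has no threshold solution. Then for nonreal $z$ close to $1$ we have on $\cH$
\begin{equation}\label{res}
\|w(H-z)^{-1}w\|\le C,\qquad\|w(H-z)^{-1}\|\le C|{\rm Im}\,z|^{-1/2}.
\end{equation}
\end{lem}

\pf The second bound follows from the first by taking the imaginary part. Suppose that the first fails. Then there are $z_n\to1$ and $u_n$ with $\|wu_n\|=1$ such that $f_n=(H-z_n)u_n$ satisfies $\|w^{-1}f_n\|\to0$. As there is no threshold solution, $wu_n\rightharpoonup0$. Put $g_n=f_n-Vu_n$, so that $w^{-1}g_n\rightharpoonup0$. With $\zeta_n=z_n^2-1$ and $G_n=(-\Delta-\zeta_n)^{-1}$ we have
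\[
u_n=y_n+\rho_n,\qquad y_n=2\Pi G_ng_n,\qquad\rho_n=(\alpha\cdot p+z_n-1)G_ng_n .
\]
The kernel of $G_n$ is bounded by $|x-x'|^{-1}$, and that of $pG_n-p|p|^{-2}$ by $C|\zeta_n|^{1/2}|x-x'|^{-1}$. By Hardy's inequality, $w(\alpha\cdot p+z_n-1)G_nw$ therefore converges in norm to $w\,\alpha\cdot p|p|^{-2}w$. This operator is compact because $w|p|^{-1/2}$ is. Hence $\|w\rho_n\|\to0$ and $\|wy_n\|\to1$. Since $\Delta y_n$ is bounded in $L^2_{loc}$ and $wy_n\rightharpoonup0$, we also have $y_n\to0$ in $L^2_{loc}$.

For large $R_0$, Lemma \ref{schr} applies to $U=2A\one_{|x|>R_0}$. Using $\Pi V\Pi=A\Pi$ we find
\[
(-\Delta+U-\zeta_n)y_n=2\Pi f_n-2\Pi V\rho_n-2A\one_{|x|\le R_0}y_n .
\]
The right side, multiplied by $w^{-1}$, tends to zero in $L^2$. So $\|wy_n\|\to0$, a contradiction.\qed

\section{Propagation Estimates}\label{secprop}

The first lemma only needs $s\mapsto V_s\in L^\infty$ to be $C^1$. Its second part is the adiabatic theorem without a gap condition of Avron and Elgart \cite{AE} and Bornemann \cite{born}. We include a short proof.

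\begin{lem}\label{aver}(Averaging)\\
Let $J$ be a compact interval and $U_s=U^\e(s,s_0)$.
\begin{itemize}
\item[(a)] Let $K_s$ be a norm continuous family of compact operators on $\cH$. Put $K_s^\#=\sum_EP_EK_sP_E$, where the $P_E$ are the eigenprojectors of $H_s$. Then $\|\int_JU_s^*(K_s-K_s^\#)U_s\,ds\|\to0$.
\item[(b)] Let $Q_s$ be a $C^1$ family of projectors with compact derivative, and let $Q_s$ be a spectral projector of $H_s$ for almost every $s\in J$. Then $\|Q_sU^\e(s,s')-U^\e(s,s')Q_{s'}\|\to0$ for $s,s'\in J$.
\end{itemize}
\end{lem}

\pf (a) We have $U_{s+\e t}=e^{-itH_s}U_s+O(\e t^2)$. Shift the integration variable by $\e t$ and average over $t\in[0,\tau]$. For fixed $\tau$ this shows that, up to $o(1)$, we may replace $K_s$ in $\int_JU_s^*K_sU_s\,ds$ by $\tau^{-1}\int_0^\tau e^{itH_s}K_se^{-itH_s}dt$. As $\tau\to\infty$ this average tends in norm to $K_s^\#$. For Hilbert--Schmidt operators that is the mean ergodic theorem, and it extends to compact ones by density. Dominated convergence gives (a).

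(b) By continuity $Q_s$ commutes with $H_s$ for all $s$, so $\partial_s(U_s^*Q_sU_s)=U_s^*Q_s'U_s$. Since $Q_s'$ is off-diagonal with respect to $Q_s$, we have $(Q_s')^\#=0$ almost everywhere. Now apply (a).\qed

From here to the end of Section \ref{secdecay} we assume Condition \ref{cond} (i). Only a compact time interval matters, so we may assume that $w^{-2}V_s$ and $w^{-2}V_s'$ are bounded uniformly in $s\in\R$. In the rest of this section $\psi_s$ is any solution of (\ref{dirac}) with $\|\psi_s\|\le1$.

Let $f$ be smooth and constant outside a ball, or let $f(x)=f_1(e\cdot x)$ with $|e|=1$ and $f_1'\in C_c^\infty$. Then $f(x)=f(0)+\int(e^{i\xi\cdot x}-1)\,dm(\xi)$ for a measure $m$ with $\int(|\xi|+|\xi|^2)\,d|m|<\infty$. Put $f_R=f(x/R)$. The identity $[b(p),e^{i\xi\cdot x}]=(b(p)-b(p-\xi))e^{i\xi\cdot x}$ gives
\begin{equation}\label{comm}
\|[b(p),f_R]\|\le C\,{\rm Lip}(b)/R .
\end{equation}
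It also gives $i[\omega,f_R]=R^{-1}v\cdot(\nabla f)_R+O(R^{-2})$, because $\omega$ has bounded second derivatives. The symbol of $P_0^+$ has bounded derivatives, so $w^{-2}P_0^+w^2$ is bounded. If $f$ vanishes on the unit ball, it follows that $\|f_RP_0^+V_s\|\le CR^{-2}$. In that case
\begin{equation}\label{outer}
\e\partial_s(f_R\psi^+_s)=-i\omega f_R\psi^+_s+R^{-1}v\cdot(\nabla f)_R\psi^+_s+O(R^{-2}).
\end{equation}

Fix a smooth nondecreasing $\theta$ with $\theta=0$ on $(-\infty,1]$ and $\theta=1$ on $[2,\infty)$, such that $\eta=(2\theta\theta')^{1/2}$ is smooth. For a unit vector $e$ put
\[
\theta_R=\theta(e\cdot x/R),\qquad\eta_R=\eta(e\cdot x/R),\qquad I_\pm=\one_{\pm e\cdot p>0}.
\]
The projectors $I_\pm$ split a wave in the half space into an outgoing and an incoming part, in the spirit of Enss \cite{enss}.

\begin{lem}\label{half}(Half Spaces)\\
Uniformly in $e$,
\[
\e\,\partial_s\|I_\pm\theta_R\psi_s^+\|^2=\pm R^{-1}\big\||e\cdot v|^{1/2}I_\pm\eta_R\psi_s^+\big\|^2+O(R^{-2}).
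\]
\end{lem}

\pf By (\ref{outer}) the left side equals $2R^{-1}{\rm Re}\la\theta_R\psi_s^+,b\,(\theta')_R\psi_s^+\ra+O(R^{-2})$, where $b=(e\cdot v)I_\pm$. The function $b(p)$ is Lipschitz. So (\ref{comm}) gives $2\theta_Rb\,(\theta')_R=\eta_Rb\,\eta_R+O(1/R)$.\qed

Momenta of order $\sqrt\e$ are measured by $g_\e=\e(T+\e)^{-1}$. Note that $v^2\le2T$, and that $w^2\le CT$ by Hardy's inequality.

\begin{lem}\label{slow}(Small Momenta)\\
For $\sqrt\e\le\delta\le1$ we have $\big|\|g_\e\psi_s^+\|-\|g_\e\psi_{s'}^+\|\big|\le C(\delta+\delta^{-2}|s-s'|)$.
\end{lem}

\pf We have $\|g_\e w\|+\|g_\e v\|\le C\|g_\e T^{1/2}\|\le C\sqrt\e$. Let $R=\delta/\sqrt\e$, and let $f=0$ for $|x|\le1$ and $f=1$ for $|x|\ge2$. Then $\|g_\e(1-f_R)\|\le C\delta$. By (\ref{outer}), the function $s\mapsto\|g_\e f_R\psi_s^+\|$ has Lipschitz constant at most $C\e^{-1}(\sqrt\e R^{-1}+R^{-2})\le C\delta^{-2}$.\qed

\section{Proof of Theorem \ref{decay}}\label{secdecay}

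We write $\psi_s=\psi_s^\e$. After decreasing $\sigma$, there is $0\le\gamma<1/8$ such that $|x|^2A_s\ge-\gamma$ for all $0\le s\le\sigma$ and all large $|x|$.

\subsection{Control of $\psi_s^\e$ up to the Critical Time}

Put $F_s=(H_s-1)(H_s-1-i)^{-1}$ and $e_\e(s)=\|F_s\psi_s\|$. The derivative $F_s'$ is compact and norm continuous, and
\begin{equation}\label{energy}
|e_\e(s)-e_\e(s')|\le\int_{s'}^s\|F_t'\psi_t\|\,dt\qquad(s'\le s).
\end{equation}
For $s_0\le s<0$, Lemma \ref{aver} (b) gives $\psi_s=Q_s\psi_s+o(1)$. Hence $\limsup_{\e\to0} e_\e(s)\le\|(H_s-1)Q_s\|$. Also $\|g_\e\psi_s^+\|\to0$, because $g_\e\to0$ strongly and $Q_s$ has finite rank. Letting $s\uparrow0$ and using (\ref{energy}) and Lemma \ref{slow}, we obtain
\begin{equation}\label{start}
\lim_{\e\to0}e_\e(0)=0,\qquad\lim_{s\downarrow0}\,\limsup_{\e\to0}\|g_\e\psi_s^+\|=0 .
\end{equation}
If $s_0=0$, then $e_\e(0)=0$ and $\|g_\e\psi_0^+\|\to0$, so (\ref{start}) holds as well.

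\subsection{``Short'' Times}\label{secshort}

\begin{lem}\label{edge}(The Energy Stays at the Edge)\\
We have $\sup_{[0,\sigma]}e_\e\to0$ and $\int_0^\sigma\|w\psi_s\|^2ds\to0$.
\end{lem}

\pf For $0<s\le\sigma$ all eigenvalues of $H_s$ are at most $1-d$, by Condition \ref{cond} (iii) and \cite{BG}. So $(K^*K)^\#\le C\|K\|^2F_s^*F_s$ for compact $K$. For a norm continuous compact family, Lemma \ref{aver} (a) then gives
\[
\int_0^s\|K_t\psi_t\|^2dt\le C\int_0^se_\e(t)^2dt+o(1).
\]
Take $K_t=F_t'$. By (\ref{energy}) and (\ref{start}), the function $\bar e=\limsup e_\e$ satisfies $\bar e(s)^2\le C\int_0^s\bar e^2$. Thus $\bar e=0$. The convergence is uniform because the $e_\e$ are uniformly Lipschitz. For the second claim write $w=wF_t-iK_t$ with $K_t=w(H_t-1-i)^{-1}$.\qed

The next lemma is a slowly time dependent form of Kato smoothing \cite{kato66}.

\begin{lem}\label{smooth}(Smoothing)\\
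For each compact interval $J\subset(0,\sigma)$ there are $\varphi_s=\varphi_s^\e$ with $\sup_J\|\varphi_s-e^{is/\e}\psi_s\|\to0$ such that
\begin{gather}
i\e\partial_s\varphi_s=(H_s-1)\varphi_s+\e r_s,\qquad\int_J\|r_s\|\,ds\to0,\label{phi1}\\
\int_J\big(\|w\varphi_s\|^2+\|P_0^-\varphi_s\|^2\big)ds\le C_J\,\e .\label{phi2}
\end{gather}
\end{lem}

\pf For each $s_*\in J$, the bound (\ref{res}) holds for $H_{s_*}$ with some constant $C_*$. Cover $J$ by finitely many open intervals on which $\|w^{-2}(V_s-V_{s_*})\|\le1/(2C_*)$. Choose $d_1\le1/2$ such that (\ref{res}) holds for $|z-1|\le2d_1$ at each of their centres $s_*$.

Let $k$ be a Schwartz function with $\int k=1$ whose Fourier transform is supported in $[-d_1,d_1]$. Put $\tilde\psi_s=e^{is/\e}\psi_s$ and
\[
\varphi_s=\int k(t)\,\tilde\psi_{s-\e t}\,dt .
\]
Since $\tilde\psi_{s-\e t}=e^{it(H_s-1)}\tilde\psi_s+O(\e t^2)$, we have $\|\varphi_s-\tilde\psi_s\|\le C(e_\e(s)+\e)$. The equation in (\ref{phi1}) holds with $r_s=\e^{-1}\int k(t)(V_{s-\e t}-V_s)\tilde\psi_{s-\e t}\,dt$. This is bounded, and it tends to zero in $L^1(J)$ by Lemma \ref{edge}.

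Let $\zeta(s)$ be a smooth cutoff supported in one of the covering intervals, and put $y_s=\zeta(s)\varphi_s$. For the rest of the proof norms are taken in $L^2(\R,\cH)$. We have $i\e\partial_sy=(H_s-1)y+\e\rho$ with $\|\rho\|\le C$. Take the Fourier transform in $s$, and let $E$ be the variable which corresponds to $i\e\partial_s$.

The function $y$ differs by $O(\e)$ from $\int k(t)(\zeta\tilde\psi)_{s-\e t}\,dt$. So its part with $|E|>d_1$ is $O(\e)$. For $|E|\le d_1$ we apply (\ref{res}) to
\[
(H_{s_*}-1-E-i\e)\hat y=-\big((V_s-V_{s_*})y\big)^\wedge-\e(\hat\rho+i\hat y).
\]
Plancherel's theorem yields $\|wy\|\le\frac12\|wy\|+C\sqrt\e$. Finally $|D_0-1-E|\ge1$ on ${\rm Ran}\,P_0^-$ for $|E|\le d_1$, so $\|P_0^-y\|\le\|V_sy\|+C\e\le C\sqrt\e$. Summing over a partition of unity gives (\ref{phi2}).\qed

The constant $C_J$ may blow up as $J$ approaches $0$. In the next proof it only multiplies a term which vanishes in the limit.

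\begin{lem}\label{fast}(No Small Momenta)\\
For $0<s<\sigma$ we have $\|g_\e\psi_s^+\|\to0$.
\end{lem}

\pf Let $V_s^>=\one_{|x|>R_0}V_s$, and let $h_s=T+P_0^+V_s^>P_0^+$ act on ${\rm Ran}\,P_0^+$. The symbol $P_0^+T^{-1/2}-\sqrt2\,\Pi|p|^{-1}$ is bounded, and $\||x|^{-1}|p|^{-1}\|\le2$. Hence
\[
T^{-1/2}P_0^+V_s^>P_0^+T^{-1/2}=2\Pi|p|^{-1}A_s\one_{|x|>R_0}|p|^{-1}+O(1/R_0)\ge-8\gamma-C/R_0 .
\]
Since $8\gamma<1$, we can fix $R_0$ so that
\begin{equation}\label{coerc}
cT\le h_s\le CT\qquad\text{for all }0\le s\le\sigma .
\end{equation}
Let $0<s'<s''<\sigma$, and take $\varphi_s$ from Lemma \ref{smooth} for $J=[s',s'']$. Then
\[
i\e\partial_s\varphi_s^+=h_s\varphi_s^++P_0^+(w^2q_s+\e r_s),\qquad w^2q_s=(V_s-V_s^>)\varphi_s+V_s^>P_0^-\varphi_s .
\]
By (\ref{phi2}), $\int_J\|q_s\|^2ds\le C_J\e$. Put $G_s=(h_s+\e)^{-1}$ and $N(s)=\e\la\varphi_s^+,G_s\varphi_s^+\ra$. Since $\pm h_s'\le CT\le Ch_s$, we get
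\[
N'\le CN+C_J\big(\|w^2G_s\|\,\|q_s\|+\|r_s\|\big),
\]
where the first constant does not depend on $J$.

The operator $w^2h_s^{-1/2}=w^2T^{-1/2}\cdot T^{1/2}h_s^{-1/2}$ is compact and uniformly bounded. The selfadjoint contractions $\sqrt\e\,h_s^{1/2}G_s$ tend strongly to zero. So $\sqrt\e\|w^2G_s\|\to0$ boundedly, and the integral of the bracket over $J$ tends to zero. Gronwall's inequality gives $N(s'')\le CN(s')+o(1)$.

By (\ref{coerc}), $N$ is comparable to $\la\varphi_s^+,g_\e\varphi_s^+\ra$. Therefore
\[
\limsup_{\e\to0}\|g_\e\psi_{s''}^+\|^2\le C\limsup_{\e\to0}\|g_\e\psi_{s'}^+\| ,
\]
with $C$ independent of $s'$. Let $s'\downarrow0$ and use (\ref{start}).\qed

\begin{lem}\label{far}(Escape)\\
For every compact interval $J\subset(0,\sigma)$ and every $K>0$,
\[
\int_J\big(\|\one_{|x|\le K/\sqrt\e}\,\psi_s^+\|^2+\|P_0^-\psi_s\|^2\big)ds\to0 .
\]
\end{lem}

\pf Lemma \ref{smooth} settles the second term. It also shows that the ball $|x|\le\delta/\sqrt\e$ contributes at most $C_J\delta^2+o(1)$ to the first. It remains to treat the shell $\delta\le\sqrt\e|x|\le K$ for fixed $\delta$.

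Let $R=\delta/(2\sqrt\e)$. Integrating Lemma \ref{half} for both signs gives
\[
\int_J\big\||e\cdot v|^{1/2}\eta_R\psi_s^+\big\|^2ds\le C_\delta\sqrt\e .
\]
Let $b=(1+|e\cdot v|/(L\sqrt\e))^{-1}$ with $L\ge1$. Then $(1-b)^2\le|e\cdot v|/(L\sqrt\e)$, and $\|[b,\eta_R]\|\le C_\delta/L$ by (\ref{comm}). Hence
\[
\int_J\|\eta_R\psi_s^+\|^2ds\le C_\delta/L+C\int_J\|b\psi_s^+\|^2ds .
\]
We average over $e\in S^2$. The mean of $b^2$ is $(1+|v|/(L\sqrt\e))^{-1}$, so the last term tends to zero by Lemma \ref{fast}. The mean of $\eta_R^2$ is $\frac R{2|x|}\theta(|x|/R)^2$, which is at least $\delta/(4K)$ on the shell. Let $\e\to0$ and then $L\to\infty$.\qed

\subsection{``Long'' Times}\label{seclong}

Fix $s_1>0$, $K>0$ and a compact interval $J\subset(0,\min(\sigma,s_1))$ of positive length. Let $\chi^\e$ be any unit vectors supported in $|x|\le K/\sqrt\e$, and put $\phi_s=U^\e(s,s_1)\chi^\e$. Let $R=L/\sqrt\e$ with $L\ge K$.

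Uniformly in $e$ we have $\|\theta_R\psi_{s_0}^+\|\to0$, and $\|\theta_R\phi_{s_1}^+\|\le C/R$ by (\ref{comm}). Integrate Lemma \ref{half} forwards for $\psi$ and backwards for $\phi$. For $s\in J$ this gives
\[
\|I_-\theta_R\psi_s^+\|^2+\|I_+\theta_R\phi_s^+\|^2\le CL^{-2}+o(1).
\]
Since $I_++I_-=1$, it follows that $|\la\phi_s^+,\theta_R^2\psi_s^+\ra|\le C/L+o(1)$. The mean of $2\theta_R^2$ over $e$ is
\[
\Theta(x)=\frac R{|x|}\int_0^{|x|/R}\theta(t)^2dt,\qquad\text{and}\quad0\le1-\Theta\le\min(1,2R/|x|).
\]
Thus for $s\in J$
\[
|\la\chi^\e,\psi_{s_1}\ra|=|\la\phi_s,\psi_s\ra|\le\|P_0^-\psi_s\|+\|(1-\Theta)\psi_s^+\|+C/L+o(1).
\]
Average over $s\in J$, apply Lemma \ref{far}, and let $L\to\infty$. This proves the first limit in (\ref{main}).

In particular $\psi_s\rightharpoonup0$ for all $s>0$. By (\ref{energy}) and (\ref{start}), $e_\e(s)\to0$ for all $s>0$. The difference $F_s-(D_0-1)(D_0-1-i)^{-1}$ is compact, so $(D_0-1)(D_0-1-i)^{-1}\psi_s\to0$. Hence $P_0^-\psi_s\to0$, and Theorem \ref{decay} is proved.\qed

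\noindent{\bf Proof of Corollary \ref{apc}:} Condition \ref{cond} (i) and (ii) are clear, and (iii) is Lemma \ref{crit} (a). Now assume the additional hypotheses. Choose $d$ such that $D_0+\mu_1A$ has no spectrum in $(1-2d,1)$. For $s<0$ close to $0$, the spectrum of $H_s$ in $(1-d,1)$ lies within $\|V_s-V_0\|$ of $1$. It is nonempty by the definition of $\mu_1$. By Lemma \ref{crit} (b) it is separated from $1$, locally uniformly in $s$. So $Q_s=\one_{(1-d,1)}(H_s)$ provides diving states.

Let $\Phi$ be any diving state with $s_0<0$. By Lemma \ref{crit} (b) and \cite{BG}, there is $0<\lambda<1$ which lies in the resolvent set of $H_s$ for all $s\le s_0$ and above all eigenvalues of $H_{s_0}$. The projector $\one_{(-\infty,\lambda)}(H_s)$ has the compact derivative
\[
\frac1{2\pi}\int(H_s-\lambda-it)^{-1}V_s'(H_s-\lambda-it)^{-1}dt .
\]
It fixes $\Phi$ at $s=s_0$ and equals $P_0^-$ for $s<s_i$. Lemma \ref{aver} (b) gives the first limit of the corollary, and Theorem \ref{decay} gives the second.\qed

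\section{Proof of Theorem \ref{recap}}\label{secrecap}

Sparse barriers are a familiar source of examples in spectral theory \cite{pearson,SS}, and adiabatic following of long lived resonances is treated in \cite{AF,EH}. We combine the two ideas.

\subsection{The Radial Equation}

We work in a partial wave $\cH\cong L^2((0,\infty),\mathbb C^2)$ with spin-orbit quantum number $\kappa=\pm1$; see \cite[Section 4.6]{thaller}. Eigenvalues in $\cH$ are simple. For $\Phi=(f,g)$ the equation $(D_0+A-E)\Phi=0$ reads
\begin{equation}\label{ode}
f'=-\frac\kappa rf+(2-q)g,\qquad g'=\frac\kappa rg+qf,\qquad q=1+A-E .
\end{equation}
All solutions are taken real. The \emph{regular} solution is the one which is square integrable at $0$. The \emph{decaying} solution is square integrable at infinity. From (\ref{ode}),
\begin{equation}\label{wron}
(fg)'=qf^2+(2-q)g^2,\qquad(f_1g_2-g_1f_2)'=(q_2-q_1)\,\Phi_1\cdot\Phi_2 .
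\end{equation}

Fix $r,L>0$ and consider the Pr\"ufer angle $\arg(f(r)+iLg(r))$. By (\ref{wron}), its derivatives with respect to $E$ for the regular and the decaying solution are
\begin{equation}\label{pruefer}
-\frac{L\int_0^r|\Phi|^2}{f(r)^2+L^2g(r)^2}\qquad\text{and}\qquad\frac{L\int_r^\infty|\Phi|^2}{f(r)^2+L^2g(r)^2},
\end{equation}
respectively. Between consecutive eigenvalues the difference of the two angles changes by $\pi$. If $0<q\le1$ on $[\rho,\infty)$, the decaying solution satisfies
\begin{equation}\label{forb}
-f(\rho)g(\rho)\ge\int_\rho^\infty q|\Phi|^2>0,
\end{equation}
so its angle at $\rho$ stays in one quadrant. For bounded $E$ the regular solution satisfies $\int_0^\rho|\Phi|^2\le C|\Phi(\rho)|^2$, with $C$ depending only on $\rho$ and a bound for $A$. Taking $L=1$ we obtain:
\begin{itemize}
\item[(S)] If $0<q\le1$ on $[\rho,\infty)$ for all energies between two eigenvalues, then these differ by at least a constant depending only on $\rho$ and the bound for $A$.
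\end{itemize}

Next suppose that $d\le1/4$ and that $D_0+A^*$ has no spectrum in $(1-2d,1)$. For $\|A-A^*\|_\infty\le d/2$ there is no spectrum of $D_0+A$ in $(1-\frac32d,1-\frac12d)$. We define the level
\[
E[A]=\min\big({\rm spec}(D_0+A)\cap(1-d,\infty)\big).
\]
It is $1$-Lipschitz in $A$. It is also nondecreasing in $A$, because $(D_0+A-1+d)^{-1}$ decreases along increasing segments. With $h=D_0+A-1$ we have Temple's inequality $(h+d)(h+1-E[A])\ge0$. If $\chi$ is a real cutoff and $h\Phi=0$ on its support, then $\la\chi\Phi,h\chi\Phi\ra=0$, and therefore
\begin{equation}\label{temple}
E[A]-1\le\frac{\|\chi'\Phi\|^2}{d\,\|\chi\Phi\|^2}.
\end{equation}

\begin{lem}\label{trap}(Traps)\\
Let $C_0,\rho\ge1$, and let $R'>R$ be large. Let $A$ be as above, with $|A|\le C_0$ and with $|A|\le C_0R^{-2}$ on $[\rho,R]$. Suppose that $a\le A\le1/4$ on $(R,\infty)$ and $A=a$ on $[R',\infty)$, where $a\ge R^{-3}$. Suppose that $E=E[A]\le1+\min(a/4,C_0R^{-2})$. Then $E$ is an eigenvalue, and the following hold with constants depending only on $C_0,\rho,d$.
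\begin{itemize}
\item[(a)] The distance from $E$ to the rest of the spectrum is at least $cR^{-7}$. If $\kappa=-1$, $A=0$ on $[\rho,R]$ and $a\ge R^{-2}$, it is at least $c\max(1-E,R^{-2})$.
\item[(b)] Let $q_-$ and $q_+$ be the infimum and supremum of $q$ on $(R,\infty)$, and let $\phi(r)=\frac14\int_{[0,r]\cap[R,R']}\sqrt A$. For $u$ in the domain of $D_0$,
\[
\|e^\phi u\|\le C(q_+/q_-)^{1/2}\|u\|+Cq_-^{-1}\|\one_{r>R}\,e^\phi(D_0+A-E)u\| .
\]
\end{itemize}
\end{lem}

\pf The upper essential spectrum starts at $1+a$, so $E$ is an eigenvalue.

(a) The spectrum below $E$ is at distance at least $d$. Let $E'$ be the next spectral point above $E$. If $E'\le1-2C_0R^{-2}$, then (S) applies. If $E'>1-2C_0R^{-2}$ and $E\le1-4C_0R^{-2}$, then $E'-E\ge(1-E)/2$.

In the remaining case $|E-1|\le4C_0R^{-2}$, and we may assume $E'-E\le\min(a/4,R^{-2})$. For energies in $[E,E']$ we then have $q\ge a/2$ on $(R,\infty)$ and $|q|\le CR^{-2}$ on $[\rho,R]$. We use (\ref{pruefer}) with $r=L=R$. By (\ref{forb}) the second expression is at most $1/a$.

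For the regular solution put $F=(f,rg)$. On $[\rho,R]$, (\ref{ode}) gives $r|F'|\le(3+Cr^2/R^2)|F|$. Hence $|F(r)|\le C(R/r)^3|F(R)|$, and the first expression in (\ref{pruefer}) is $O(R^7)$. In the special case, $f''=O(R^{-2})f$ on $[\rho,R]$. Then $|\Phi|\le C|F(R)|$ there, and the first expression is $O(R^2)$. Since the difference of the angles must change by $\pi$, (a) follows.

(b) We may take $u=(f,g)$ real. With $h=(D_0+A-E)u$ we have $(fg)'=qf^2+(2-q)g^2+h_2g-h_1f$. The function $G=e^\phi-1$ vanishes on $[0,R]$. For $r>R$ it satisfies $2G'\le\sqrt q\,(G+1)$, so that
\[
2GG'|fg|\le\tfrac12G^2g^2+\tfrac12q\big(\tfrac32G^2+3\big)f^2 .
\]
Multiply the identity for $(fg)'$ by $G^2$ and integrate by parts. This gives $\frac14q_-\|Gu\|^2\le\frac32q_+\|u\|^2+\|Gh\|\,\|Gu\|$, which implies (b).\qed

We shall compare $A_s$ with traps $\tilde A_s$ which depend affinely on a parameter $\mu=\mu(s)$, where $\mu(s_0)=\mu(s_1)$. Let $\tilde\Phi$ be the real normalized eigenvector for $E=E[\tilde A_s]$. Let $Q$ be its projector and $S$ the reduced resolvent. Denoting $\partial_\mu$ by a dot and putting $B=\partial_\mu\tilde A_s$, we have
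\begin{equation}\label{pert}
\begin{gathered}
\dot E=\la\tilde\Phi,B\tilde\Phi\ra,\qquad\partial_\mu\tilde\Phi=-SB\tilde\Phi,\qquad Z:=S\partial_\mu\tilde\Phi=-S^2B\tilde\Phi,\\
\dot S=-S(B-\dot E)S+QBS^2+S^2BQ .
\end{gathered}
\end{equation}
With $X_s=\mu'(s)Z$, the function $\exp(-\frac i\e\int E\,ds)(\tilde\Phi+i\e X_s)$ solves the Dirac equation for $\tilde A_s$ up to an error of norm $\e^2\|\partial_sX_s\|$. Duhamel's formula gives
\begin{equation}\label{duh}
\begin{split}
\Delta&:=1-|\la\tilde\Phi_{s_0},U^\e(s_1,s_0)\tilde\Phi_{s_0}\ra|\\
&\le\e\Big(\|X_{s_0}\|+\|X_{s_1}\|+\int_{s_0}^{s_1}\|\partial_sX_s\|\,ds\Big)\\
&\quad+\int_{s_0}^{s_1}\Big(\e^{-1}\|(A_s-\tilde A_s)\tilde\Phi_s\|+\|(A_s-\tilde A_s)X_s\|\Big)ds .
\end{split}
\end{equation}
Use Lemma \ref{trap} (a) in (\ref{pert}), and then apply Lemma \ref{trap} (b) to $\tilde\Phi$, $\partial_\mu\tilde\Phi$ and $Z$ in turn. This gives the crude bound
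\begin{equation}\label{crude}
\|e^\phi\tilde\Phi\|+\|e^\phi Z\|+\|\dot Z\|\le CR^{21}.
\end{equation}
In (a)--(c) we construct a sequence of traps with $\|\tilde A_{s_0}-A_{s_0}\|_\infty\to0$, and $E[A_{s_0}]<1$ will be an eigenvalue with eigenvector $\Phi$. Then $\tilde\Phi_{s_0}\to\Phi$ up to sign. So (\ref{return}) follows once $\Delta\to0$.

\subsection{Positive Potentials: Parts (a) and (b)}

Let $W\ge0$ be smooth, radial, compactly supported and not zero. Its first critical coupling in $\cH$ is finite. To see this, take a smooth $u=(0,g)\neq0$ compactly supported in $\{W>0\}$. The form of $K(E)$ at $W^{-1/2}(D_0-1)u$ tends to $\la u,(D_0-1)u\ra<0$ as $E\uparrow1$. We normalize $\mu_1(W)=1$ and take $A^*=W$, with $d$ small according to Lemma \ref{crit} (a) and (S).

Fix a small interval $[\mu_-,\mu_+]\subset(\frac12,2)$ with $\mu_-<1<\mu_+$. Consider potentials $A\ge W$ which vanish at infinity and for which $\|A-W\|_\infty$ is small enough. By continuity $E[\mu_-A]<1$ and $\mu_1(A)>\mu_-$. By monotonicity $E[A]=1$. By (S) there is at most one eigenvalue in $(1-d,1)$ for $\mu\in[\mu_-,\mu_+]$. Hence $\mu_1(A)\le1$, and on this interval
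\[
E[\mu A]<1\quad\text{for }\mu<\mu_1(A),\qquad E[\mu A]=1\quad\text{for }\mu\ge\mu_1(A).
\]
For $\mu_1(A)<\mu\le\mu_+$ there is no threshold solution, by Lemma \ref{bind}.

The switching function $\mu\in C_c^\infty$ will rise from $0$ to $\mu_+$ and fall back to $0$, strictly monotonically where $\mu\geq\mu_-$, with $\mu(0)=\mu_1(A)$ and $\mu(s_0)=\mu(s_1)=\mu_-$. All assertions of (a) and (b) then reduce to (\ref{return}) and the bound on $A$. Indeed, the intervals $s\le s_0$ and $s\ge s_1$ are treated as in the proof of Corollary \ref{apc}.

We build $A=W+\sum_nB_n$ inductively. Suppose that $W_n=W+B_1+\dots+B_{n-1}$ is supported in $[0,\rho]$. We shall choose large numbers $\ell=\ell_n$ and $R=R_n$, then $\e=\e_n$, and finally a small $\delta=\delta_n$. The barrier $B_n$ is smooth and supported in $[R,3R]$. It satisfies $0\le B_n\le\ell^2R^{-2}$ and equals $\ell^2R^{-2}$ on $[R+\delta,2R]$. The heights $\ell_n^2R_n^{-2}$ are small and decrease to zero. The trap is
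\[
\tilde A_s=\mu(s)B,\qquad B=W_n+\ell^2R^{-2}\one_{r>R},\qquad R'=2R .
\]
Apply (\ref{temple}) to the free solution $(r^{-\kappa},0)$, cut off inside $[R/2,R]$. This gives $E[\mu B]\le1+CR^{-2}$. So Lemma \ref{trap} applies for large $\ell$, with constants independent of $\ell$ and $R$. We have $\phi(2R)\ge\ell/6$. Whatever the later barriers are,
\begin{equation}\label{leak}
\|(A-B)u\|\le\ell^2R^{-2}e^{-\ell/6}\|e^\phi u\|+\|\one_{[R,R+\delta]}u\| .
\end{equation}
The vectors $\tilde\Phi$ and $Z$ range over compact sets. So, once $\e$ is fixed, we can choose $\delta$ such that the last term in (\ref{leak}) is at most $\e/n$ for all of them. Its contribution to (\ref{duh}) then tends to zero, and we omit it from now on.

\medskip\noindent{\bf Proof of (b):} Take $\ell=300\log R$ and $\e=R^{-22}$. By (\ref{duh}), (\ref{crude}) and (\ref{leak}), $\Delta\le C_\mu C_n/R$. Here $C_n$ depends only on $W_n$, and $C_\mu$ only on the switching function. Choose $R_n\ge nC_n$. This works for either value of $\kappa$ and for every switching function as above, in particular for those with $\mu'(0)>0$.\qed

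For (a) we must choose $\ell$ before $R$, so we need bounds with the correct scaling. Let $\kappa=-1$. We write $\lesssim$ for an inequality up to a factor $C\ell^C$, where $C$ depends only on $n$ and $W_n$. Put
\[
\nu=\mu-\mu_1(W_n),\qquad Y=\frac R{1+R|\nu|},\qquad\Xi=R^{3/2}Y^{3/2}+R^2Y^{1/2}.
\]

\begin{lem}\label{scale}(Scaling Bounds)\\
For $\mu\in[\mu_-,\mu_+]$ we have $\|e^\phi\tilde\Phi\|\lesssim1$, $\|e^\phi Z\|\lesssim\Xi$ and $\|\dot Z\|\lesssim Y\Xi$. Moreover $|\mu_1(A)-\mu_1(W_n)|\lesssim1/R$.
\end{lem}

\pf \emph{Step 1: the inner potential.} Let $\Phi^0$ be the regular solution for $\mu W_n$ at energy $1$, with $|\Phi^0(\rho)|=1$. For $r\ge\rho$ its upper component is $a_0+b_0(r-\rho)$, where $|a_0|+|b_0|\ge c$. By (\ref{wron}) the angle of $\Phi^0(\rho)$ has a positive $\mu$-derivative, so the zeros of $b_0(\mu)$ are simple. A zero yields a threshold solution, so there is none with $\nu>0$.

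For $\nu<0$, the eigenfunction with energy $E_0=E[\mu W_n]$ satisfies $f'(\rho)=-(1-E_0^2)^{1/2}f(\rho)$. The regular solution depends smoothly on the energy, so $|b_0|\le C(1-E_0)^{1/2}$. Hence $b_0$ vanishes at $\nu=0$, and
\begin{equation}\label{bzero}
|b_0|\ge c\nu\quad(\nu\ge0),\qquad1-E[\mu W_n]\ge c\nu^2\quad(\nu\le0).
\end{equation}
At $\mu=\mu_1(A)\le\mu_1(W_n)$ we have $1-E[\mu W_n]=E[\mu A]-E[\mu W_n]\le2\ell^2R^{-2}$. This proves the last claim of the lemma.

Let $E=E[\mu B]$ and define $L_0$ by $L_0^{-2}=\max(1-E,R^{-2})$. Then $|E-1|\le CL_0^{-2}$, and $\|S\|\le CL_0^2$ by Lemma \ref{trap}. For $\nu\ge0$ we have $L_0=R$. For $\nu<0$, (\ref{bzero}) gives $c\nu^2\le1-E+2\ell^2R^{-2}$, so that $L_0\lesssim Y$.

\emph{Step 2: a trace inequality.} Let $u=(f,g)$ and $h=(D_0+\mu B-1)u$. By variation of constants, $u=\lambda\Phi^0+u_1$ on $[0,\rho]$ with a number $\lambda$ and $\|\one_{r\le\rho}u_1\|+|u_1(\rho)|\le C\|h\|$. On $[\rho,R]$ the function $k=2g+f/r$ satisfies $f'=k+h_2$ and $k'=h_2/r-2h_1$. Thus
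\[
f=\lambda\big(a_0+b_0(r-\rho)\big)+O(r^{3/2}\|h\|)\quad\text{on }[\rho,R].
\]
Taking the $L^2$ norm over $[\rho,\rho+L]$ bounds $|\lambda|$. With (\ref{bzero}) and $\nu_+=\max(\nu,0)$ we obtain
\begin{equation}\label{trace}
\|\one_{r\le\rho}u\|\le C\,\frac{\|u\|+L^2\|h\|}{L^{1/2}(1+\nu_+L)}\qquad(1\le L\le R/2).
\end{equation}
With a larger constant this extends to $L\le CR$.

\emph{Step 3.} Apply (\ref{trace}) to $\tilde\Phi$ with $L=L_0$. This gives
\[
\dot E=\|B^{1/2}\tilde\Phi\|^2\lesssim\gamma^2:=L_0^{-1}(1+\nu_+L_0)^{-2}+R^{-2}.
\]
By Step 1, $L_0^2\gamma^2\lesssim Y$. Next apply (\ref{trace}) to the spectral subspaces $|D_0+\mu B-E|\le L^{-2}$ for dyadic $1\le L\le CL_0$. This gives
\[
\|B^{1/2}|S|^{1/2}\|^2\lesssim1+\sum_LL(1+\nu_+L)^{-2}\lesssim Y .
\]
In each term of (\ref{pert}) split $B=B^{1/2}B^{1/2}$ and use these bounds. We find
\[
\|\partial_\mu\tilde\Phi\|\lesssim L_0Y^{1/2}\gamma,\qquad\|Z\|\lesssim L_0^3Y^{1/2}\gamma,\qquad\|\dot Z\|\lesssim L_0^3Y^{3/2}\gamma .
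\]
In Lemma \ref{trap} (b) we have $q_+=q_-\ge cL_0^{-2}$, and $|B-\dot E|\lesssim\gamma^2$ for $r>R$. So $\|e^\phi\tilde\Phi\|\le C$, and the bounds on $\partial_\mu\tilde\Phi$ and $Z$ also hold with the weight $e^\phi$.

Finally, $L_0^3Y^{1/2}\gamma\lesssim Y^3\le\Xi$ for $\nu<0$. For $\nu\ge0$ we have $\gamma\le R^{-3/2}Y+R^{-1}$, and again $L_0^3Y^{1/2}\gamma\le\Xi$.\qed

\noindent{\bf Proof of (a):} We let $\mu$ pass its critical value slowly at each of the scales $1/R_n$. Put $z=\mu-\mu_1(A)$ and, for small $|z|$,
\[
\Gamma(z)=\frac1{\log^2|z|}+\sum_{j\ge1}\frac{2^{-j}}{\cosh\big(\frac14\log(R_j|z|)\big)} .
\]
Then $\Gamma(z)/|z|$ is integrable at $0$, and $|(z\partial_z)^k\Gamma|\le C_k\Gamma$ with absolute constants. Near $s=0$ define $\mu(s)$ by $s=\int_0^z\Gamma(\xi)\,d\xi/|\xi|$. Near the second critical time use the mirror image. There $|\mu'|=|z|/\Gamma$ and $|\mu^{(k)}|\le C_k|z|\Gamma^{-k}$, which tends to $0$ with $z$. So $\mu$ is smooth.

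By the last claim of Lemma \ref{scale}, $Y\lesssim R/(1+R|z|)$. The neighbourhoods of the critical times therefore contribute to $\int\|\partial_sX_s\|\,ds$ at most
\begin{align*}
C\int\frac{\|Z\|+|z|\,\|\dot Z\|}{\Gamma}\,dz&\lesssim R^3\int\frac{(R|z|)^{1/4}+(R|z|)^{-1/4}}{(1+R|z|)^{3/2}}\,dz\\
&\quad+R^2\int_{|z|\le1}\frac{\log^2|z|}{|z|^{1/2}}\,dz\ \lesssim R^2 .
\end{align*}
Away from these neighbourhoods $\Xi+Y\Xi\lesssim C_\mu R^2$. Also $\int\Xi\,d\mu\lesssim R^2$. Now (\ref{duh}) and (\ref{leak}) give
\[
\Delta\le C_\mu C_n\ell^{C_n}\Big(\e R^2+\big(1+\e^{-1}R^{-2}\big)e^{-\ell/6}\Big).
\]
Here $C_n$ is known before $\ell_n$ and $R_n$ are chosen, and $C_\mu$ does not depend on $n$. Choose $\ell_n$ large with $C_n\ell_n^{C_n}e^{-\ell_n/12}\le1/n$. Then choose $R_n$ large with $\Omega\ge9\ell_n^2$ on $[R_n,\infty)$. With $\e_n=R_n^{-2}e^{-\ell_n/12}$ we get $\Delta\to0$.\qed

\subsection{The Hardy Constant: Part (c)}

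From now on $\kappa=-1$ and $d=1/4$. We fix a smooth radial $W\ne0$ of compact support with $0\le W\le1/16$. Following von Neumann and Wigner \cite{NW}, we prescribe a solution and read off the potential.

\begin{lem}\label{nodeless}
Let $|A|\le1/2$ vanish at infinity. Suppose that the regular solution $(f_0,g_0)$ at energy $1$ has $f_0>0$ and that $\tau=g_0/f_0$ is bounded. Then $D_0+A$ has no spectrum in $(0,1)$. For $0<\mu\le1$ the operator $D_0+A+\mu W$ has no spectrum in $(3/4,1)$ and no threshold solution.
\end{lem}

\pf For an eigenfunction $(f,g)$ with energy $0<E<1$, equation (\ref{ode}) gives
\[
(fg-\tau f^2)'=(1-E)(1+\tau^2)f^2+(2-q)(g-\tau f)^2 .
\]
The left side has integral zero, which is impossible. The second claim follows from the monotonicity of the level and Lemma \ref{bind}.\qed

Let $M=800$ and $c_n=e^{2Mn}$. We choose $R_n$ inductively, each very large, and put $R_n'=R_n^{5/4}$. Let $y(r)$ be smooth, with $-M\le y\le0$, and let it vanish outside the intervals $[R_n/c_n,c_nR_n']$. On the $n$-th interval we require $|ry'|\le1/n$, and $y=-M$ on $[R_n,R_n']$. Put
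\[
A^*=\frac{ry'+y+2y^2}{r^2+y^2},\qquad A_s=A^*+W\sin s,\qquad s_0=-\frac\pi2,\quad s_1=\frac{3\pi}2 .
\]
Condition \ref{cond} (i) holds. Since $\min(y+2y^2)=-1/8$, we have $\liminf r^2A_s=-1/8$. The regular solution for $A^*$ at energy $1$ is
\[
\Phi^0=(f_0,\,yf_0/r),\qquad rf_0'/f_0=1+(2-A^*)y .
\]
Lemma \ref{nodeless} gives Condition \ref{cond} (iii).

Consider the $n$-th step. Write $R=R_n$ and $R'=R_n'$, and let $[0,\rho]$ contain the support of $W$ and the earlier intervals. On $[\rho,R/c_n]$ the function $f_0$ is a fixed multiple of $r$. We have $rf_0'/f_0\le1$ everywhere and $rf_0'/f_0\le-M$ on $[R,R']$. So $|\Phi^0|\le C_nR^{1-M/4}\le1/n$ on $[R'-1,R']$ if $R$ is large. Lemma \ref{bind}, with cutoffs on these intervals, shows that $E[A_s]<1$ for $s_0\le s<0$. As $E[A^*]=1$, the eigenvector at $s_0$ is a diving state.

The trap is $\tilde A_s=A_s$ for $r\le R'$ and $\tilde A_s=a:=A^*(R')$ for $r\ge R'$. Here $a\ge R^{-5/2}$. Apply (\ref{temple}) to $\Phi^0$, with a cutoff which is supported in $[\rho,R']$ and equals $1$ on $[\rho+1,R'-1]$. This gives $E[\tilde A_s]\le1+C_nR^{-3}$. So Lemma \ref{trap} applies, with $C_0$ depending on $n$ but not on $R$.

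On $[R,R']$ we have $A^*\ge M^2/r^2$, hence $\phi(R')\ge50\log R$. With $\e=R^{-22}$, (\ref{duh}) and (\ref{crude}) give $\Delta\le C_n/R$. Choose $R_n\ge nC_n$.\qed

\subsection{Recapture for All Small $\e$: Part (d)}

\noindent\emph{The potential.} Write a solution of (\ref{ode}) as $u\,\mathbf e$ with $u>0$ and $\mathbf e=(\cos\vartheta,\sin\vartheta)$. With $m=u'/u$, the system (\ref{ode}) becomes
\begin{equation}\label{polar}
m=\sin2\vartheta+r^{-1}\cos2\vartheta,\qquad A=E+\vartheta'-\Lambda,\qquad\Lambda:=\cos2\vartheta-r^{-1}\sin2\vartheta .
\end{equation}
We prescribe $E$ and $m$, with $m=1/r$ for $r\le r_1$ and with $|m|$ small for $r\ge r_1$. Here $r_1$ is large. The first equation then has a small solution $\vartheta$, which vanishes for $r\le r_1$. The second equation defines $A$, and $\Lambda=(1+r^{-2}-m^2)^{1/2}$.

Let $\chi$ be smooth, even and nonincreasing in $|t|$. Let it equal $1$ for $|t|\le1/2$, equal $e^{-1/(1-|t|)}$ for $|t|$ slightly below $1$, and vanish for $|t|\ge1$. Put $\delta_s=e^{-1/s^2}$. Both $\chi$ and $s\mapsto\delta_s$ are functions $F$ with
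\begin{equation}\label{flat}
|F^{(k)}|\le C_k(F+\lambda)|\log\lambda|^{2k}\qquad\text{for all }0<\lambda\le1/2 .
\end{equation}
Let $t=\log r$ and $b(t)=\sum_{j\in\mathbb Z}\chi(4(t-j))$. Let $\hat t$ be a smooth nondecreasing function of $t$ such that $\hat t-t$ is $1$-periodic and $\hat t=j$ for $|t-j|\le1/4$. Thus $\hat t$ varies only where $b=0$. Define $a(t)>0$ by $a^2=\frac d{dt}\exp\sqrt{\log t}$. For $s_0\le s\le0$, with $|s_0|$ small, put
\begin{gather*}
\hat u_s=r^{-1/2}a(\hat t)\,\big(\chi(s\hat t)+e^{-\hat t^2}\big)\,\big(b(t)+\delta_s+e^{-t^4}\big),\\
m_s=\frac{\chi(r/2r_1)}r+\big(1-\chi(r/2r_1)\big)\Big[\chi(\delta_sr)\frac{\hat u_s'}{\hat u_s}-\big(1-\chi(\delta_sr)\big)\delta_s\Big],
\end{gather*}
and $E_s=(1-\delta_s^2)^{1/2}$. We normalize $u_s$ so that $u_s=\hat u_s$ on $[2r_1,1/(2\delta_s)]$. For $r\ge1/\delta_s$ it is a multiple of $e^{-\delta_sr}$.

By (\ref{flat}), all derivatives of $\log\hat u_s$ in $s$ and $t$ are bounded by powers of $t$. So for $r_1\le r\le1/\delta_s$ the quantities $m_s$, $\vartheta_s$, $\delta_s$ and all their derivatives in $s$ and $t$ are $O(t^C/r)$. For $r\ge1/\delta_s$ we have $m_s=-\delta_s$ and $E_s-\Lambda=-r^{-2}/(E_s+\Lambda)$. In both regions (\ref{polar}) gives the bounds on $\partial_s^kA_s$ stated in (d).

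All $s$-derivatives of $A_s$ vanish at $s=0$. We continue by $A_s=A_0+\mu(s)W$ on $[0,1]$, where $\mu\le1$ is smooth, positive on $(0,1)$ and zero elsewhere. For $1\le s\le s_1:=1-s_0$ we put $A_s=A_{1-s}$. Outside $[s_0,s_1]$ any smooth extension with the same bounds will do. Lemma \ref{nodeless} gives Condition \ref{cond} (iii). For $s<0$ the vector $\Phi_s=u_s\mathbf e_s/\|u_s\|$ is an eigenvector with eigenvalue $E_s\uparrow1$. So $\Phi_{s_0}$ is a diving state. We follow it through three stages.

\medskip\noindent\emph{Stage 1: adiabatic motion.} Let $s_0\le s\le-1/N$. Put $\bar u=|\Phi_s|$ and $\mathbf e^\perp=(-\sin\vartheta,\cos\vartheta)$. For a scalar function $\xi$, (\ref{ode}) and (\ref{polar}) give
\[
(H_s-E_s)(\xi\Phi_s)=\xi'\bar u\,\mathbf e^\perp,\qquad(H_s-E_s)(\xi\mathbf e^\perp/\bar u)=-(\xi'\mathbf e+2\Lambda\xi\,\mathbf e^\perp)/\bar u .
\]
Hence the equation $(H_s-E_s)X_s=\partial_s\Phi_s$ is solved by $X_s=\xi_1\Phi_s+\xi_2\mathbf e^\perp/\bar u$, where
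\[
\xi_2=\int_r^\infty\bar u\,\partial_s\bar u=-\int_0^r\bar u\,\partial_s\bar u,\qquad\xi_1=\int_0^r\big(\partial_s\vartheta+2\Lambda\xi_2/\bar u^2\big).
\]
The last factor of $\hat u_s$ lies between $e^{-N^2}$ and $3$, and the other factors are nonincreasing. So $\bar u(r')\le e^{CN^2}\bar u(r)$ for $r'\ge r\ge1$. In the region $\frac12\le\delta_sr\le1$ this uses the second mean value theorem. Together with the exponential decay beyond $1/\delta_s\le e^{N^2}$ we obtain
\[
\int_r^\infty\la r'\ra^k\bar u(r')^2dr'\le e^{C_kN^2}\la r\ra^k\bar u(r)^2\qquad(r\ge1).
\]
The first two $s$-derivatives of $\log\bar u$ and $\vartheta$ are bounded by $e^{CN^2}\la r\ra$. For $r\le1$ the function $\bar u$ is a multiple of $r$, and we use the second formula for $\xi_2$. It follows that $|X_s|+|\partial_sX_s|\le e^{CN^2}\la r\ra^C\bar u$. Thus $\|X_s\|+\|\partial_sX_s\|\le e^{C_1N^2}$ for some $C_1\ge1$.

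Define $N$ by $e^{C_1N^2}=\e^{-1/2}$. As in (\ref{duh}), the solution follows $\Phi_s$ up to a phase until $s=-1/N$, with an error $O(\sqrt\e)$.

\medskip\noindent\emph{Stage 2: transition.} Put $N'=2\sqrt{C_1}N$, so that $e^{-N'^2}=\e^2$, and put $s'=-1/N'$. Write $n=1/|s|$. From the definition of $a$,
\[
\|u_s\|^2\ge c\exp\sqrt{\log n},\qquad\int_{n/3}^{2n}a^2\,dt=o\big(\|u_s\|^2\big).
\]
In $\partial_s(u_s\mathbf e_s)$, the derivative of $\chi(s\hat t)$ contributes at most $Cn(\int_{n/3}^{2n}a^2)^{1/2}$ to the norm. The other contributions are bounded. Indeed, $\partial_s\delta_s$ is exponentially small in $n$. For $r_1\le r\le1/(2\delta_s)$ we have $u_s|\partial_s\vartheta_s|\le Ct^Cr^{-3/2}$. Beyond that radius $u_s\le Ce^{-n^4/2}e^{-\delta_sr}$.

So $\|\partial_s\Phi_s\|=o(1/|s|)$. As $N'/N$ is constant, $\int_{-1/N}^{s'}\|\partial_s\Phi_s\|\,ds\to0$. By Duhamel's formula the solution follows $\Phi_s$ until $s'$, with an error $o(1)$.

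\medskip\noindent\emph{Stage 3: the frozen state.} For $s'\le s\le0$ put
\[
\Psi_s=\gamma_su_s\mathbf e_s,\qquad\gamma_s=\frac{\big(1-\chi(\hat t/(4\sqrt{N'}))\big)\,\chi(s'\hat t)}{\chi(s\hat t)+e^{-\hat t^2}} ,
\]
with $\gamma_s=0$ for $r\le r_1$. Continue by $\Psi_s=\Psi_0$ and $E_s=1$ on $[0,1]$, and by reflection on $[1,1-s']$.

The support of $\gamma_s$ lies in $2\sqrt{N'}\le\hat t\le N'$. There $W=0$, $u_s=\hat u_s$ and $\delta_s+e^{-t^4}\le2\e^2$. The function $\gamma_s$ varies in $r$ only where $b=0$. With (\ref{flat}) we get
\[
\|(H_s-E_s)\Psi_s\|=\|u_s\,\partial_r\gamma_s\|\le C\e^2
\]
for $s'\le s\le0$, and hence the same bound on all of $[s',1-s']$. The modulus of $\Psi_s$ depends on $s$ only through $\delta_s$, so $\|\partial_s\Psi_s\|\le C$. This derivative vanishes on $[0,1]$. By Duhamel's formula, $U^\e(1-s',s')\Psi_{s'}$ equals $\Psi_{s'}$ up to a phase and an error $O(\e+1/N')$. Moreover
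\[
\|\Psi_{s'}-u_{s'}\mathbf e_{s'}\|^2\le C\exp\sqrt{\log(5\sqrt{N'})}=o\big(\|u_{s'}\|^2\big).
\]
So at time $1-s'$ the solution is again $\Phi_{s'}$, up to a phase and an error $o(1)$. The estimates of Stages 2 and 1, applied on $[1-s',s_1]$, carry it back to $\Phi_{s_0}$. This proves (\ref{return}) for the full limit $\e\to0$.\qed

\section{Appendix: Proof of Lemma \ref{schr}}

Let $L^{2,\tau}=w^\tau L^2$, $H^{2,\tau}=w^\tau H^2$ and $R_0(\zeta)=(-\Delta-\zeta)^{-1}$. We use three classical facts, in which $\tau>1/2$.
\begin{itemize}
\item[(A1)] The map $R_0(\zeta):L^{2,\tau}\to H^{2,-\tau}$ extends norm continuously to $(0,\infty)$ from either side. The number ${\rm Im}\la g,R_0(1\pm i0)g\ra$ is a fixed nonzero multiple of $\int_{S^2}|\hat g|^2$ \cite[Section 4]{agmon}.
\item[(A2)] If $g\in L^{2,\tau}$ and $\hat g=0$ on $S^2$, then $R_0(1\pm i0)g\in H^{2,\tau-1}$ \cite[Theorem 3.2]{agmon}.
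\item[(A3)] Let $U=O(1/|x|)$ be bounded outside a ball. A solution of $(-\Delta+U-1)u=0$ there which belongs to $H^{2,\tau}$ for every $\tau$ vanishes \cite[Section 17.2]{hoer}.
\end{itemize}

The statement is invariant under dilations, so we may assume $|\zeta|=1$. Suppose that it fails. Then there are $U_n$, $\zeta_n$ and $u_n$ with $\||x|^{-1}u_n\|=1$ such that $f_n=(-\Delta+U_n-\zeta_n)u_n$ satisfies $\||x|f_n\|\to0$. Let $j\in C_c^\infty$ with $0\le j\le1$. Testing the equation with $j^2u_n$ and using Hardy's inequality gives
\begin{equation}\label{local}
(1-4\gamma)\|\nabla(ju_n)\|^2\le\||x|f_n\|+\|ju_n\|^2+\||\nabla j|u_n\|^2 .
\end{equation}
Pass to a subsequence along which $u_n\to u$ weakly in $H^1_{loc}$ and strongly in $L^2_{loc}$, $|x|^2U_n\to|x|^2U$ weak-$*$, and $\zeta_n\to\zeta$ from one side of the real axis. Then $(-\Delta+U-\zeta)u=0$ away from the origin.

Fix $j$ with $j=1$ near $0$. Put $y_n=(1-j)u_n$ and $g_n=(-\Delta-\zeta_n)y_n$. The $g_n$ are bounded in $L^{2,1}$ and converge weakly to $g=(-\Delta-\zeta)y$, where $y=(1-j)u$. By (A1), $R_0(\zeta_n)$ converges in norm to a compact operator from $L^{2,1}$ to $L^{2,-1}$. Hence $y_n\to y=R_0(\zeta\pm i0)g$ strongly in $L^{2,-1}$.

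We claim that $u=0$. If $\zeta\ne1$, then $u\in H^1$. Since $C_c^\infty(\R^3\setminus\{0\})$ is dense in $H^1$, we get $\zeta\|u\|^2=\|\nabla u\|^2+\int U|u|^2\ge0$. As $\zeta\notin[0,\infty)$, this forces $u=0$. If $\zeta=1$, then
\[
|{\rm Im}\la y_n,g_n\ra|=|{\rm Im}\,\zeta_n|\,\|y_n\|^2\le|{\rm Im}\,\zeta_n|\,\|u_n\|^2=|{\rm Im}\la u_n,f_n\ra|\to0 .
\]
By (A1), $\hat g=0$ on $S^2$. Outside a compact set $g=-Uy$. So by (A2), $g\in L^{2,\tau}$ implies $y\in H^{2,\tau-1}$ and then $g\in L^{2,\tau+1}$. Thus $y\in H^{2,\tau}$ for all $\tau$, and (A3) gives $u=0$.

It follows that $y_n\to0$ in $L^{2,-1}$. By (\ref{local}) and Hardy's inequality, also $\||x|^{-1}ju_n\|\to0$. This contradicts $\||x|^{-1}u_n\|=1$.\qed

\end{document}
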